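\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill $\Box$ \bigskip}
\newcommand{\Ro}{\mathcal{R}_0}

\title{Global Stability of the Endemic Equilibrium\\ of Discrete-Time Epidemic Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $B,\beta>0$, $0<\sigma<1$ and $0\le a<1$, the discrete-time SIR model
$$
S_{n+1}=B+\sigma S_n e^{-\beta I_n},\qquad
I_{n+1}=\sigma S_n\,(1-e^{-\beta I_n})+a\,I_n,\qquad n=0,1,2,\dots
$$
has an endemic equilibrium when its basic reproduction number $\Ro$ exceeds one.
We establish the following.
\medskip

\noindent Theorem. {\it Whenever $\Ro>1$, the endemic equilibrium is stable and attracts every solution with $S_0,I_0>0$.}
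\medskip

\noindent
The result extends to the SEIR model, and to irreducible, aperiodic models with permanent immunity that have any number of host groups and any infectivity profile of finite mean.
The escape probability $e^{-\Lambda}$ may be replaced by $e^{-h(\Lambda)}$, where $h$ is increasing and $h(\Lambda)/\Lambda$ is nonincreasing with limit $1$ at the origin.
For $h(\Lambda)=\Lambda+\varepsilon\Lambda^2$ the conclusion fails in the SEIR model, however small $\varepsilon>0$ is.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction and Main Results}
\label{sec: intro}

In \cite{vdDY}, P. van den Driessche and A.-A. Yakubu developed a threshold theory for epidemic models in discrete time.
In these models, a susceptible host who is exposed to a force of infection $\Lambda$ for one time step escapes infection with probability $\varphi(\Lambda)$.
The standard choice is the Poisson function $\varphi(\Lambda)=e^{-\Lambda}$; see \cite{DOPB}.
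The simplest model with births and deaths is
\begin{equation}
\tag{SIR}
S_{n+1}=B+\sigma S_n e^{-\beta I_n},\qquad
I_{n+1}=\sigma S_n\,(1-e^{-\beta I_n})+a\,I_n .
\end{equation}
Here $B$ is the recruitment, $\sigma$ is the probability of surviving one step, and $a$ is the probability that an infective host remains alive and infective.
With a latent class, frequency-dependent transmission and a recruitment function $g$, the model becomes
\begin{equation}
\tag{SEIR}
\begin{array}{rcl}
S_{n+1}&=&g(N_n)+\sigma S_n\,\varphi(\beta I_n/N_n),\\[2pt]
E_{n+1}&=&\sigma S_n\,[\,1-\varphi(\beta I_n/N_n)\,]+\sigma(1-\kappa)E_n,\\[2pt]
I_{n+1}&=&\sigma\kappa E_n+\sigma(1-\gamma)I_n,\\[2pt]
R_{n+1}&=&\sigma\gamma I_n+\sigma R_n,
\end{array}
\end{equation}
where $N_n=S_n+E_n+I_n+R_n$.

For the corresponding differential equations, the endemic equilibrium is globally stable whenever the basic reproduction number $\Ro$ exceeds one.
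This is known for the SIR and SEIR models \cite{KW}, \cite{LM}, for several host groups \cite{GLS}, and for infectivity that depends on the age of infection \cite{MMW}, \cite{LSW}.

Less is known in discrete time.
For non-oscillatory demography, extinction when $\Ro<1$ and uniform persistence when $\Ro>1$ are proved in \cite{vdDY}; see also \cite{AvdD}, \cite{SB}.
The evidence given in \cite{vdDY} for stability of the endemic equilibrium is numerical.
Schreiber, Huang, Jiang and Wang \cite{SHJW} studied the SIR model, proved persistence for $\Ro>1$, and obtained global stability under further conditions on the parameters.
Elaydi and Lozi \cite{EL} gave conditions for local stability of the endemic equilibrium in related models of tuberculosis.
Global results are available for networked SIS models \cite{LCLB}, and for semi-implicit discretizations of the SIR differential equations \cite{ENM}.
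The latter use the step $S_{n+1}-S_n=B-\mu S_{n+1}-\Lambda_nS_{n+1}$.
In the variable $S_n+B$, and after rescaling $\Lambda$, this amounts to the escape function $1/(1+\Lambda)$, so it does not include the Poisson case.
These works leave the following question unanswered.
\medskip

\noindent{\bf Problem.}
{\it In discrete-time SIR and SEIR models with Poisson escape, does $\Ro>1$ imply that the endemic equilibrium is globally asymptotically stable?}
\medskip

We show that it does.
The proof applies to the following class of escape functions.

\begin{definition}
A function $\varphi=e^{-h}$ is {\rm admissible} if $h:[0,\infty)\to[0,\infty)$ is continuous and strictly increasing, $h(\Lambda)/\Lambda$ is nonincreasing on $(0,\infty)$, and $h(\Lambda)/\Lambda\to1$ as $\Lambda\to0$.
\end{definition}

The value $1$ of the limit is a normalization.
Examples are $e^{-\Lambda}$ and the negative binomial functions $(1+\Lambda/k)^{-k}$, $k>0$.
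More generally, the Laplace transform of a probability distribution on $[0,\infty)$ with mean one is log-convex, hence admissible.

\begin{theorem}
\label{th: SIR}
Let $B,\beta>0$, $0<\sigma<1$ and $0\le a<1$. If
$$
\Ro=\frac{\beta\,\sigma B}{(1-\sigma)(1-a)}>1,
$$
then {\rm (SIR)} has a unique positive equilibrium.
It is stable, and it attracts every solution with $S_0,I_0>0$.
\end{theorem}

\begin{theorem}
\label{th: SEIR}
Let $\varphi$ be admissible, $\beta>0$ and $\sigma,\kappa,\gamma\in(0,1)$.
Let $g:(0,\infty)\to(0,\infty)$ be differentiable at a point $N^*$ where $g(N^*)=(1-\sigma)N^*$ and $|g'(N^*)+\sigma|<1$. If
$$
\Ro=\frac{\beta\,\sigma^2\kappa}{(1-\sigma(1-\kappa))\,(1-\sigma(1-\gamma))}>1,
$$
then {\rm (SEIR)} has a unique positive equilibrium with total population $N^*$.
It is stable, and it attracts every nonnegative solution with $E_0+I_0>0$ and $N_n\to N^*$.
\end{theorem}

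The total population obeys the scalar equation $N_{n+1}=g(N_n)+\sigma N_n$.
Thus the condition $N_n\to N^*$ is automatic for constant recruitment, and for Beverton--Holt recruitment $g(N)=rN/(1+bN)$ with $r>1-\sigma$ and $b>0$.
For geometric recruitment $g(N)=rN$, the proportions of the four classes satisfy (SEIR) with survival probability $\sigma/(\sigma+r)$ and constant recruitment $r/(\sigma+r)$, so Theorem \ref{th: SEIR} applies to them.

Both models can be reduced to a renewal system of Kermack--McKendrick type.
We write it for $m$ host groups $i=1,\dots,m$, with $J_i(n)$ the number of new infections in group $i$ during step $n$:
\begin{equation}
\tag{KM}
\begin{array}{rcl}
S_i(n+1)&=&B_i(n)+\sigma_i\,S_i(n)\,\varphi_i(\Lambda_i(n)),\\[4pt]
J_i(n)&=&S_i(n)\,[\,1-\varphi_i(\Lambda_i(n))\,],\\[4pt]
\Lambda_i(n)&=&\displaystyle F_i(n)+\sum_{j=1}^m\theta_{ij}(n)\sum_{k=1}^nA_{ij}(k)\,J_j(n-k),
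\end{array}
\end{equation}
for $n=0,1,2,\dots$ and $S_i(0)\ge0$.
The term $F_i$ is the contribution of hosts infected before time $0$.
The sequences $B_i(n)$ and $\theta_{ij}(n)$ account for demographic transients.
Our hypotheses are these.
\begin{itemize}
\item[(H1)] For each $i$, $0<\sigma_i<1$ and $\varphi_i$ is admissible.
\item[(H2)] $A_{ij}(k)\ge0$, $\sum_k kA_{ij}(k)<\infty$, and the matrix $\hat A:=\sum_{k\ge1}A(k)$ is nonzero and irreducible.
\item[(H3)] $B_i(n)>0$, $\theta_{ij}(n)>0$, $F_i(n)\ge0$, and there are constants $B_i>0$ such that
$$
\sum_{n\ge0}\bigl(\,|B_i(n)-B_i|+|\theta_{ij}(n)-1|+F_i(n)\,\bigr)<\infty\quad\mbox{for all } i,j .
$$
\end{itemize}
Set $S_i^0:=B_i/(1-\sigma_i)$, and let $\Ro$ be the spectral radius of the matrix $K:=(S_i^0\hat A_{ij})$.
An {\it endemic equilibrium} is a pair of nonnegative vectors $(S^*,J^*)$ with $J^*\ne0$ such that
\begin{equation}
\label{eq: equilibrium}
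S_i^*=B_i+\sigma_iS_i^*\varphi_i(\Lambda_i^*),\qquad
J_i^*=S_i^*\,[\,1-\varphi_i(\Lambda_i^*)\,],\qquad \Lambda^*:=\hat AJ^* .
\end{equation}
We call the kernel $A$ {\it aperiodic} if, for some $j$, the sums $k_1+\dots+k_r$ for which $(A(k_1)\cdots A(k_r))_{jj}>0$ have greatest common divisor one.

\begin{theorem}
\label{th: KM}
Assume {\rm (H1)--(H3)}.
\begin{itemize}
\item[\rm (i)] If $\Ro\le1$, then $(S(n),J(n))\to(S^0,0)$ for every solution to {\rm (KM)}.
\item[\rm (ii)] If $\Ro>1$, there is a unique endemic equilibrium. It is the limit of every solution such that $J_i(n)>0$ for all $i$ and all large $n$. If $A$ is aperiodic, it is the limit of every solution in which $J$ is not identically zero.
\end{itemize}
\end{theorem}

Some positivity condition is needed in (ii).
If $A(k)=0$ for all odd $k$, there are solutions in which infections occur only at even times.

Now suppose the infected hosts are divided among finitely many compartments, with sizes $y(n)\in[0,\infty)^d$.
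Let $T$, $U$, $C$ be nonnegative matrices of sizes $d\times d$, $d\times m$, $m\times d$, and consider
\begin{equation}
\tag{CM}
\begin{array}{rcl}
S_i(n+1)&=&B_i+\sigma_i\,S_i(n)\,\varphi_i((Cy(n))_i),\\[3pt]
y(n+1)&=&T\,y(n)+U\,J(n),\qquad J_i(n)=S_i(n)\,[\,1-\varphi_i((Cy(n))_i)\,].
\end{array}
\end{equation}
This form allows for latency, staged progression, relapse, deaths from the disease, vectors and environmental reservoirs.

\begin{theorem}
\label{th: CM}
Assume {\rm (H1)} and $B_i>0$.
Suppose that $T$ has spectral radius less than one, $T+UC$ is primitive, $C$ has no zero row and $U$ has no zero column.
Let $\Ro$ be the spectral radius of ${\rm diag}(S^0)\,C\,({\rm Id}-T)^{-1}U$.
If $\Ro\le1$, every nonnegative solution to {\rm (CM)} converges to $(S^0,0)$.
If $\Ro>1$, then {\rm (CM)} has a unique positive equilibrium.
It is stable, and it attracts every nonnegative solution with $y(0)\ne0$ and all $S_i(0)>0$.
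\end{theorem}

Escape functions are often assumed only to be decreasing and convex.
Our last result shows that this is not enough.
Note that an admissible $C^2$ function has $\varphi''(0)=1-h''(0)\ge1$, with equality for $e^{-\Lambda}$.

\begin{theorem}
\label{th: sharp}
Let $\varphi:[0,\infty)\to(0,1]$ be a convex, strictly decreasing $C^2$ function with $\varphi(0)=1$, $\varphi'(0)=-1$ and $\varphi''(0)<1$.
Then there are $\beta>0$ and $\sigma,\kappa,\gamma\in(0,1)$ for which {\rm (SEIR)} with $g\equiv1-\sigma$ has $\Ro>1$ and an unstable positive equilibrium.
\end{theorem}

This applies to $\varphi(\Lambda)=e^{-\Lambda-\varepsilon\Lambda^2}$ for every $\varepsilon\in(0,\frac12)$.
The Poisson function therefore lies on the boundary of the class for which Theorem \ref{th: SEIR} holds.

Two kinds of models remain outside our results: those with loss of immunity, and those that combine frequency-dependent transmission with deaths from the disease.

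Section \ref{sec: literature} collects the classical theorems that we use.
Section \ref{sec: existence} deals with the case $\Ro\le1$ and with the existence of an endemic equilibrium.
The main step is in Section \ref{sec: lyapunov}, where an entropy inequality for admissible functions (Lemma \ref{lemma: entropy}) is used to control a Lyapunov functional.
Theorem \ref{th: KM} is proved in Section \ref{sec: proof KM}, Theorems \ref{th: SIR}, \ref{th: SEIR} and \ref{th: CM} in Section \ref{sec: proof CM}, and Theorem \ref{th: sharp} in Section \ref{sec: proof sharp}.
Inequalities between vectors are coordinate-wise, a vector is called positive if all its coordinates are positive, and stability is meant in the sense of Lyapunov.

\section{Results from the Literature}
\label{sec: literature}

Besides Jensen's inequality, the proofs rely on two standard theorems.

\begin{theorem}[Perron--Frobenius; see \cite{HJ}]
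\label{th: PF}
The spectral radius of a nonzero, nonnegative, irreducible matrix is a positive eigenvalue, with positive left and right eigenvectors.
In particular, an irreducible stochastic matrix has a positive stationary probability vector.
\end{theorem}

\begin{theorem}[see \cite{Elaydi}]
\label{th: unstable}
If the Jacobian matrix of a $C^2$ map at an interior fixed point has an eigenvalue of modulus greater than one, then the fixed point is unstable.
\end{theorem}

We also use Volterra's function
$$
G(z):=z-1-\ln z,\qquad z>0 .
$$
It is convex, it decreases on $(0,1]$, it increases on $[1,\infty)$, and $G(1)=0$.
Hence $G(z_n)\to0$ implies $z_n\to1$.
The following bounds are elementary:
\begin{equation}
\label{eq: elementary}
G(z)\le|z-1|\quad(z\ge\tfrac12),\qquad\quad -\ln(1-t)\le2t\quad(0\le t\le\tfrac12).
\end{equation}

\section{Extinction, and Existence of an Endemic Equilibrium}
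\label{sec: existence}

The arguments in this section are of a standard kind.
We give them in the generality that is needed later.

\begin{proposition}
\label{prop: threshold}
Assume {\rm (H1)--(H3)}.
\begin{itemize}
\item[\rm (A)] If $\Ro\le1$, then $(S(n),J(n))\to(S^0,0)$ for every solution to {\rm (KM)}.
\item[\rm (B)] If $\Ro>1$, an endemic equilibrium exists, and for every endemic equilibrium the vectors $S^*$, $J^*$, $\Lambda^*$ are positive.
\end{itemize}
\end{proposition}

\begin{lemma}
\label{lemma: bounded}
Every solution to {\rm (KM)} satisfies $S_i(n)>0$ for $n\ge1$, and
$$
0\le J_i(n)\le S_i(n)\le\max\Bigl\{S_i(0),\ \frac{\sup_\ell B_i(\ell)}{1-\sigma_i}\Bigr\},
\qquad \limsup_{n\to\infty}S_i(n)\le S_i^0 .
$$
\end{lemma}
\begin{proof}
All the variables are nonnegative by induction, and $0<\varphi_i\le1$.
So $B_i(n)\le S_i(n+1)\le B_i(n)+\sigma_iS_i(n)$, and the claims follow.
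\end{proof}

\noindent{\bf Proof of Proposition \ref{prop: threshold}.}
(A) Put $J_i^\infty:=\limsup_nJ_i(n)$, which is finite by Lemma \ref{lemma: bounded}.
Since $A$ is summable, $F_i(n)\to0$ and $\theta_{ij}(n)\to1$, we have $\limsup_n\Lambda_i(n)\le(\hat AJ^\infty)_i$.
For $\Lambda>0$, admissibility gives $1-\varphi_i(\Lambda)<h_i(\Lambda)\le\Lambda$. Therefore
$$
J_i^\infty\le S_i^0\,[\,1-\varphi_i((\hat AJ^\infty)_i)\,]\le(KJ^\infty)_i ,
$$
and the second inequality is strict if $(\hat AJ^\infty)_i>0$.
Suppose $J^\infty\ne0$.
Then $\hat AJ^\infty\ne0$, because $\hat A$ has no zero column.
Multiplying by a positive left Perron vector $w$ of $K$ gives $w\cdot J^\infty<\Ro\,w\cdot J^\infty$, which is impossible.
Thus $J(n)\to0$, and $S_i(n+1)=B_i(n)+\sigma_iS_i(n)-\sigma_iJ_i(n)$ gives $S_i(n)\to S_i^0$.

(B) Eliminating $S^*$ from (\ref{eq: equilibrium}) gives $J^*=\Gamma(J^*)$, where
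$$
\Gamma_i(J):=\frac{B_i\,p_i}{1-\sigma_i+\sigma_ip_i},\qquad p_i=1-\varphi_i((\hat AJ)_i).
$$
The map $\Gamma$ is continuous and order preserving on $[0,\infty)^m$, and $\Gamma_i\le B_i$.
Let $v$ be a positive right Perron vector of $K$.
As $t\downarrow0$ we have $\Gamma(tv)/t\to Kv=\Ro v$, so $\Gamma(tv)\ge tv$ for some $t>0$.
The iterates of $tv$ then increase to a positive fixed point.

For any endemic equilibrium, $S_i^*\ge B_i>0$.
If $J_j^*>0$ and $\hat A_{ij}>0$, then $\Lambda_i^*>0$ and $J_i^*>0$.
By irreducibility, $J^*$ and $\Lambda^*$ are positive.
\hfill$\Box$

\section{The System (KM) with $\Ro>1$}
\label{sec: lyapunov}

Throughout this section (H1)--(H3) hold, $\Ro>1$, and $(S^*,J^*)$ is a fixed endemic equilibrium. Set
$$
F_i^*(n):=\sum_{j}\sum_{k>n}A_{ij}(k)\,J_j^* .
$$
This sequence is summable by (H2).
The equilibrium is a constant solution to (KM) with $B_i(n)=B_i$, $\theta_{ij}(n)=1$ and $F=F^*$.

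\begin{proposition}
\label{prop: main}
\begin{itemize}
\item[\rm (A)] Every solution to {\rm (KM)} such that $J(n)$ is positive for all $n\ge0$ converges to $(S^*,J^*)$.
\item[\rm (B)] For each $\epsilon>0$ there is $\delta>0$ with the following property. If, for all $i$, $j$ and $n$,
\begin{equation}
\label{eq: delta}
\begin{array}{c}
|S_i(0)-S_i^*|\le\delta S_i^*,\qquad |F_i(n)-F_i^*(n)|\le\delta F_i^*(n),\\[6pt]
\displaystyle\sum_{\ell\ge0}\Bigl(\,\Bigl|\frac{B_i(\ell)}{B_i}-1\Bigr|+|\theta_{ij}(\ell)-1|\,\Bigr)\le\delta,
\end{array}
\end{equation}
then $|S_i(n)-S_i^*|+|J_i(n)-J_i^*|<\epsilon$ for all $i$ and $n$.
\end{itemize}
\end{proposition}

The proposition rests on Lemmas \ref{lemma: entropy}--\ref{lemma: error}.
The first of them bounds the relative entropy of two infection probabilities in terms of the forces of infection that produce them.

\begin{lemma}
\label{lemma: entropy}
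Let $\varphi$ be admissible and let $\Lambda,\Lambda^*>0$.
Put $q=\varphi(\Lambda)$, $p=1-q$, $q^*=\varphi(\Lambda^*)$ and $p^*=1-q^*$. Then
\begin{equation}
\label{eq: entropy}
p^*\ln\frac{p^*}{p}+q^*\ln\frac{q^*}{q}\ \le\ p^*\,G\Bigl(\frac{\Lambda}{\Lambda^*}\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
Let $u=h(\Lambda)$ and $v=h(\Lambda^*)$, so that $q=e^{-u}$ and $q^*=e^{-v}$.
The measure $d\mu=(v/p^*)\,e^{-vt}\,dt$ is a probability measure on $[0,1]$, and
$$
\int_0^1t\,d\mu=\frac1v-\frac{q^*}{p^*},\qquad\quad
\frac p{p^*}=\int_0^1\frac uv\,e^{-(u-v)t}\,d\mu .
$$
By Jensen's inequality,
$$
\ln\frac p{p^*}\ \ge\ \ln\frac uv-(u-v)\Bigl(\frac1v-\frac{q^*}{p^*}\Bigr).
$$
Since $\ln(q^*/q)=u-v$, the left side of (\ref{eq: entropy}) is at most
$$
-p^*\ln\frac uv+(u-v)\Bigl(\frac{p^*}{v}-q^*\Bigr)+q^*(u-v)=p^*\,G\Bigl(\frac uv\Bigr).
$$
As $h$ is increasing and $h(\Lambda)/\Lambda$ is nonincreasing, $u/v$ lies between $1$ and $\Lambda/\Lambda^*$.
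Hence $G(u/v)\le G(\Lambda/\Lambda^*)$.
\end{proof}

The quantity $p^*G(u/v)$ is the relative entropy of two exponential waiting times that are observed up to time one.
So the first part of the proof is an instance of the Kullback--Leibler principle that grouping outcomes does not increase relative entropy \cite{KL}.
The last step is the usual comparison for concave incidence; see \cite{Korobeinikov}.

Call a solution {\it positive} if $J(n)$ is positive for all $n\ge0$.
Then $S(n)$ and $\Lambda(n)$ are positive as well, and we write
$$
s_i(n):=\frac{S_i(n)}{S_i^*},\qquad x_i(n):=\frac{J_i(n)}{J_i^*},\qquad
\lambda_i(n):=\frac{\Lambda_i(n)}{\Lambda_i^*},
$$
$$
c_i:=\frac{S_i^*}{\sigma_iJ_i^*},\qquad
b_i(n):=\frac{B_i}{\sigma_iJ_i^*}\,G\Bigl(\frac{B_i(n)}{B_i}\Bigr).
$$
By (H3) and (\ref{eq: elementary}), each sequence $b_i(n)$ is summable.

\begin{lemma}
\label{lemma: group}
For every positive solution, and for all $i$ and $n$,
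\begin{equation}
\label{eq: group}
c_i\,G(s_i(n+1))+G(x_i(n))\ \le\ \sigma_ic_i\,G(s_i(n))+G(\lambda_i(n))+b_i(n).
\end{equation}
\end{lemma}
\begin{proof}
Drop the index $i$, write $s=s(n)$, and use the notation of Lemma \ref{lemma: entropy} with $\Lambda=\Lambda(n)$.
We have $x(n)=s\,p/p^*$ and
$$
s(n+1)=\frac{B}{S^*}\cdot\frac{B(n)}{B}+\sigma q^*\cdot\frac{s\,q}{q^*}.
$$
The weights $B/S^*$ and $\sigma q^*$ add up to one by (\ref{eq: equilibrium}).
Apply the convexity of $G$ and multiply by $c=1/(\sigma p^*)$ to get
\begin{equation}
\label{eq: inflow}
c\,G(s(n+1))\le b(n)+\frac{q^*}{p^*}\,G\Bigl(\frac{s\,q}{q^*}\Bigr).
\end{equation}
Since $p+q=p^*+q^*=1$, we have the identity
$$
q^*G\Bigl(\frac{s\,q}{q^*}\Bigr)+p^*G\Bigl(\frac{s\,p}{p^*}\Bigr)
=G(s)+p^*\ln\frac{p^*}{p}+q^*\ln\frac{q^*}{q}.
$$
By Lemma \ref{lemma: entropy}, the right side is at most $G(s)+p^*G(\lambda(n))$.
Dividing by $p^*$ and combining with (\ref{eq: inflow}) gives (\ref{eq: group}), because $1/p^*=\sigma c$.
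\end{proof}

Next we add the inequalities (\ref{eq: group}) over the groups.
The choice of weights is due to Guo, Li and Shuai \cite{GLS}.
The memory term below is the discrete form of the one in \cite{MMW} and \cite{LSW}.
Set
$$
P_{ij}(k):=\frac{A_{ij}(k)\,J_j^*}{\Lambda_i^*},\qquad
\tau_i(n):=\sum_j\sum_{k>n}P_{ij}(k)=\frac{F_i^*(n)}{\Lambda_i^*}.
$$
Then $\sum_n\tau_i(n)<\infty$, and the third equation of (KM) reads
\begin{equation}
\label{eq: lambda}
\lambda_i(n)=\frac{F_i(n)}{\Lambda_i^*}+\sum_j\theta_{ij}(n)\sum_{k=1}^nP_{ij}(k)\,x_j(n-k).
\end{equation}
The matrix $\sum_kP(k)$ is stochastic and irreducible.
Let $\pi$ be its positive stationary probability vector, given by Theorem \ref{th: PF}.

\begin{definition}
Let $Q_j(k):=\sum_i\pi_i\sum_{\ell\ge k}P_{ij}(\ell)$. For a positive solution, let
\begin{eqnarray*}
V(n)&:=&\sum_i\pi_ic_i\,G(s_i(n))+\sum_j\sum_{k=1}^nQ_j(k)\,G(x_j(n-k)),\\
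D(n)&:=&\sum_i\pi_ic_i\,(1-\sigma_i)\,G(s_i(n)),\\
M_i(n)&:=&\sum_j\sum_{k=1}^nP_{ij}(k)\,G(x_j(n-k)).
\end{eqnarray*}
\end{definition}

Stationarity of $\pi$ gives $Q_j(1)=\pi_j$, and $Q_j(k)-Q_j(k+1)=\sum_i\pi_iP_{ij}(k)$ by definition.
All the terms of $V$ are nonnegative, so
\begin{equation}
\label{eq: V dominates}
V(n)\ge\sum_i\pi_iM_i(n),\qquad V(n)\ge\pi_jc_j\,G(s_j(n)),\qquad V(n+1)\ge\pi_j\,G(x_j(n)).
\end{equation}

\begin{lemma}
\label{lemma: V}
For every positive solution and all $n\ge0$,
$$
V(n+1)-V(n)\ \le\ -D(n)+\sum_i\pi_i\,\bigl[\,G(\lambda_i(n))-M_i(n)+b_i(n)\,\bigr].
$$
\end{lemma}
\begin{proof}
When $n$ is replaced by $n+1$, the double sum in $V$ increases by
$$
\sum_jQ_j(1)\,G(x_j(n))-\sum_j\sum_{k=1}^n[\,Q_j(k)-Q_j(k+1)\,]\,G(x_j(n-k)),
$$
which equals $\sum_i\pi_i\,[\,G(x_i(n))-M_i(n)\,]$.
Now multiply (\ref{eq: group}) by $\pi_i$ and sum over $i$.
\end{proof}

\begin{lemma}
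\label{lemma: error}
For every positive solution there is a summable sequence $e(n)\ge0$ such that, for all $i$ and all large $n$,
$$
G(\lambda_i(n))-M_i(n)+b_i(n)\le e(n)\,(1+M_i(n)).
$$
\end{lemma}
\begin{proof}
By Lemma \ref{lemma: bounded} there is $X$ with $x_j(n)\le X$ for all $j$ and $n$.
Fix $i$, and write $\tau=\tau_i(n)$, $f=F_i(n)/\Lambda_i^*$ and $\eta=\max_j|\theta_{ij}(n)-1|$.
These three sequences are summable.
Take $n$ so large that $\tau,\eta\le\frac12$, and put
$$
z:=\frac1{1-\tau}\sum_j\sum_{k=1}^nP_{ij}(k)\,x_j(n-k).
$$
This is a convex combination of the numbers $x_j(n-k)$. Hence $0<z\le X$ and
$$
G(z)\le\frac{M_i(n)}{1-\tau}\le(1+2\tau)\,M_i(n).
$$
By (\ref{eq: lambda}), $(1-\eta)(1-\tau)\,z\le\lambda_i(n)\le f+(1+\eta)\,z$.
Use the upper bound in the linear term of $G$ and the lower bound in the logarithm.
With (\ref{eq: elementary}), this yields
$$
G(\lambda_i(n))\le G(z)+f+(X+2)\,\eta+2\tau .
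$$
So we may take for $e(n)$ the maximum over $i$ of $f+(X+2)\eta+2\tau+b_i(n)$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop: main}.}
(A) Lemmas \ref{lemma: V} and \ref{lemma: error}, together with (\ref{eq: V dominates}), give an index $n_1$ such that
\begin{equation}
\label{eq: gronwall}
V(n+1)+D(n)\le V(n)+e(n)\,(1+V(n)),\qquad n\ge n_1 .
\end{equation}
Since $D\ge0$, it follows that $1+V(n)\le(1+V(n_1))\exp\sum_\ell e(\ell)$ for $n\ge n_1$.
Summing (\ref{eq: gronwall}) now shows that $\sum_nD(n)<\infty$.
Hence $G(s_i(n))\to0$, that is, $S_i(n)\to S_i^*$. Finally,
$$
J_i(n)=S_i(n)-\frac{S_i(n+1)-B_i(n)}{\sigma_i}\ \longrightarrow\ S_i^*-\frac{S_i^*-B_i}{\sigma_i}=J_i^* .
$$

(B) Assume (\ref{eq: delta}) with $\delta\le\frac12$.
We can write $F_i(n)/\Lambda_i^*=\tau_i(n)\,\zeta_i(n)$ with $|\zeta_i(n)-1|\le\delta$. Put
$$
z_i(n):=\tau_i(n)\,\zeta_i(n)+\sum_j\sum_{k=1}^nP_{ij}(k)\,x_j(n-k),\qquad
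\eta_i(n):=\max_j|\theta_{ij}(n)-1| .
$$
Then $z_i(n)$ is a convex combination of $\zeta_i(n)$ and earlier values of $x$, and by (\ref{eq: lambda}),
$$
(1-\eta_i(n))\,z_i(n)\le\lambda_i(n)\le(1+\eta_i(n))\,z_i(n).
$$
By induction on $n$, the solution is positive.
By Lemma \ref{lemma: bounded} there is a constant $X\ge2$ that bounds all $x_j(n)$, and hence all $z_i(n)$.
The same $X$ serves for all data that satisfy (\ref{eq: delta}) with $\delta\le\frac12$.
Convexity and (\ref{eq: elementary}) give
$$
G(\lambda_i(n))\le G(z_i(n))+(X+2)\,\eta_i(n)\le M_i(n)+\delta\,\tau_i(n)+(X+2)\,\eta_i(n).
$$
Moreover $G(s_i(0))\le\delta$, $\sum_n\eta_i(n)\le m\delta$ and $\sum_nb_i(n)\le\delta B_i/(\sigma_iJ_i^*)$.
Summing the inequality in Lemma \ref{lemma: V}, we obtain for all $n$
$$
V(n)\le\delta\,\sum_i\pi_i\Bigl[\,c_i+\sum_{\ell\ge0}\tau_i(\ell)+(X+2)\,m+\frac{B_i}{\sigma_iJ_i^*}\,\Bigr].
$$
By (\ref{eq: V dominates}), $s_i(n)$ and $x_i(n)$ tend to $1$ as $\delta\to0$, uniformly in $n$ and in the data.
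\hfill$\Box$

\section{Proof of Theorem \ref{th: KM}}
\label{sec: proof KM}

We first show that an aperiodic kernel spreads the infection to all groups and all large times.

\begin{lemma}
\label{lemma: aperiodic}
If $A$ is aperiodic and $J$ is not identically zero, then $J(n)$ is positive for all large $n$.
\end{lemma}
\begin{proof}
If $J_j(n)>0$ and $A_{ij}(k)>0$, then $\Lambda_i(n+k)>0$, so $J_i(n+k)>0$ by Lemma \ref{lemma: bounded}.
Let $j$ be the group in the definition of aperiodicity.
By irreducibility, $J_j(n_0)>0$ for some $n_0$.
The sums $k_1+\dots+k_r$ in that definition are closed under addition and have greatest common divisor one, so they include all large integers.
Hence $J_j(n)>0$ for all large $n$.
Irreducibility gives the same for the other groups.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th: KM}.}
Part (i) is Proposition \ref{prop: threshold}(A).
Let $\Ro>1$, and let $(S^*,J^*)$ be an endemic equilibrium given by Proposition \ref{prop: threshold}(B).
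Suppose $J(n)$ is positive for $n\ge n_0$.
The shifted sequences $S(n_0+n)$, $J(n_0+n)$ form a positive solution to (KM), with the shifted coefficients $B_i(n_0+n)$ and $\theta_{ij}(n_0+n)$, and with $F_i(n)$ replaced by
$$
F_i(n_0+n)+\sum_j\theta_{ij}(n_0+n)\sum_{\ell=1}^{n_0}A_{ij}(n+\ell)\,J_j(n_0-\ell).
$$
This sequence is summable, so (H3) still holds.
By Proposition \ref{prop: main}(A), the solution converges to $(S^*,J^*)$.
Any other endemic equilibrium is a constant positive solution to a system (KM) that satisfies (H3), so it equals $(S^*,J^*)$.
The statement on aperiodic kernels follows from Lemma \ref{lemma: aperiodic}.
\hfill$\Box$

\section{Proofs of Theorems \ref{th: SIR}, \ref{th: SEIR} and \ref{th: CM}}
\label{sec: proof CM}

\noindent{\bf Proof of Theorem \ref{th: CM}.}
The second equation of (CM) gives
\begin{equation}
\label{eq: y}
y(n)=T^ny(0)+\sum_{k=1}^nT^{k-1}U\,J(n-k).
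\end{equation}
Thus $(S,J)$ solves (KM) with
$$
A(k)=CT^{k-1}U,\qquad F(n)=CT^ny(0),\qquad B_i(n)=B_i,\qquad\theta_{ij}(n)=1 .
$$
The powers of $T$ decay geometrically, so the summability conditions hold.
Also $\hat A=C({\rm Id}-T)^{-1}U$, so the two definitions of $\Ro$ agree.
For large $n$, all entries of $C(T+UC)^nU$ are positive.
This matrix is a sum of products $A(k_1)\cdots A(k_r)$, and each such product is at most $\hat A^{\,r}$ entrywise.
Hence $\hat A$ is nonzero and irreducible, and (H1)--(H3) hold.
If $\Ro\le1$, the conclusion follows from Theorem \ref{th: KM}(i) and (\ref{eq: y}).

Let $\Ro>1$, and put $y^*:=({\rm Id}-T)^{-1}UJ^*\ne0$.
Then $(S^*,y^*)$ is an equilibrium of (CM).
Consider a solution with $S(0)$ positive and $y(0)\ne0$.
For each $n$, the vectors $y(n+1)$ and $(T+UC)\,y(n)$ have the same zero coordinates.
By primitivity, $y(n)$ is positive for all large $n$, and so is $J(n)$.
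In particular $y^*$ is positive.
Theorem \ref{th: KM}(ii) gives $(S(n),J(n))\to(S^*,J^*)$, and then $y(n)\to y^*$ because
\begin{equation}
\label{eq: y minus}
y(n)-y^*=T^n(y(0)-y^*)+\sum_{k=1}^nT^{k-1}U\,(J(n-k)-J^*).
\end{equation}
This proves attraction, and with it uniqueness.

For stability, note that $F^*(n)=CT^ny^*$.
If $(1-\delta)y^*\le y(0)\le(1+\delta)y^*$, it follows that $|F_i(n)-F_i^*(n)|\le\delta F_i^*(n)$ for all $i$ and $n$.
So Proposition \ref{prop: main}(B) applies to all initial values near $(S^*,y^*)$, and (\ref{eq: y minus}) completes the proof.
\hfill$\Box$
\bigskip

\noindent{\bf Proof of Theorem \ref{th: SIR}.}
Apply Theorem \ref{th: CM} with $m=d=1$, $T=a$, $U=\sigma$, $C=\beta$ and $\varphi(\Lambda)=e^{-\Lambda}$.
\hfill$\Box$
\bigskip

\noindent{\bf Proof of Theorem \ref{th: SEIR}.}
Put $y(n)=(E_n,I_n)^{\top}$, $J(n)=S_n[1-\varphi(\beta I_n/N_n)]$ and
$$
T=\begin{pmatrix}\sigma(1-\kappa)&0\\ \sigma\kappa&\sigma(1-\gamma)\end{pmatrix},\qquad
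U=\begin{pmatrix}\sigma\\0\end{pmatrix},\qquad
C=\begin{pmatrix}0&\beta/N^*\end{pmatrix}.
$$
Then (\ref{eq: y}) holds, and $(S,J)$ solves (KM) with $m=1$ and
$$
A(k)=CT^{k-1}U,\qquad\theta(n)=\frac{N^*}{N_n},\qquad F(n)=\theta(n)\,CT^ny(0),
$$
$$
B(n)=g(N_n)=N_{n+1}-\sigma N_n,\qquad B=(1-\sigma)N^* .
$$
Here $S^0=N^*$, and $S^0\hat A$ is the number $\Ro$ in the statement.
The positive equilibria of (SEIR) with total population $N^*$ correspond to the endemic equilibria of (KM), through $y^*=({\rm Id}-T)^{-1}UJ^*$ and $R^*=\sigma\gamma I^*/(1-\sigma)$.
So there is exactly one.

Since $|g'(N^*)+\sigma|<1$, there is $\rho<1$ such that
\begin{equation}
\label{eq: N}
|N_{n+1}-N^*|\le\rho\,|N_n-N^*|
\end{equation}
whenever $N_n$ is close enough to $N^*$.
Thus (H3) holds if $N_n\to N^*$.
If also $E_0+I_0>0$, then $S_n,I_n>0$ for $n\ge1$, and so $J(n)>0$ for $n\ge1$.
Theorem \ref{th: KM}(ii), formula (\ref{eq: y minus}) and the relation $R_n=N_n-S_n-E_n-I_n$ give convergence to the equilibrium.

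Finally, let $\delta>0$.
By (\ref{eq: N}) and the formula $F^*(n)=CT^ny^*$, conditions (\ref{eq: delta}) hold for all initial values close enough to the equilibrium.
Stability follows from Proposition \ref{prop: main}(B), (\ref{eq: y minus}) and (\ref{eq: N}).
\hfill$\Box$

\section{Proof of Theorem \ref{th: sharp}}
\label{sec: proof sharp}

As $\Lambda\to0$, Taylor's formula gives
$$
-2\Lambda\varphi'(\Lambda)-(1-\varphi(\Lambda)^2)=(1-\varphi''(0))\,\Lambda^2+o(\Lambda^2).
$$
Fix $\Lambda^*>0$ at which the left side is positive.
With $q=\varphi(\Lambda^*)$, $p=1-q$ and $\xi=-\Lambda^*\varphi'(\Lambda^*)/p$, this means
\begin{equation}
\label{eq: xi}
2\,\xi>1+q .
\end{equation}
For $\sigma,\kappa,\gamma\in(0,1)$, put $a_1=\sigma(1-\kappa)$, $a_2=\sigma(1-\gamma)$ and
$$
S^*=\frac{1-\sigma}{1-\sigma q},\quad E^*=\frac{\sigma pS^*}{1-a_1},\quad
I^*=\frac{\sigma\kappa E^*}{1-a_2},\quad R^*=\frac{\sigma\gamma I^*}{1-\sigma},\quad
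\beta=\frac{\Lambda^*}{I^*}.
$$
Then $S^*+E^*+I^*+R^*=1$, and this point is a positive equilibrium of (SEIR) with $g\equiv1-\sigma$.
Convexity of $\varphi$ gives $p\le\Lambda^*$, so $\Ro=\Lambda^*/(pS^*)>1$.

The set $N=1$ is invariant.
In the coordinates $(S,E,I)$ on this set, the Jacobian matrix at the equilibrium is
$$
\begin{pmatrix}\sigma q&0&-\omega\\ \sigma p&a_1&\omega\\0&\sigma\kappa&a_2\end{pmatrix},
\qquad\omega=-\sigma S^*\beta\,\varphi'(\Lambda^*).
$$
Since $\sigma\kappa\,\omega=\xi\,(1-a_1)(1-a_2)$, its characteristic polynomial is
$$
\chi(z)=(z-\sigma q)(z-a_1)(z-a_2)-\xi\,(1-a_1)(1-a_2)\,(z-\sigma).
$$
As $\sigma,\kappa,\gamma\to1$, the value $\chi(-1)$ tends to $2\xi-(1+q)$, which is positive by (\ref{eq: xi}).
Choose $\sigma,\kappa,\gamma\in(0,1)$ with $\chi(-1)>0$.
Because $\chi(z)\to-\infty$ as $z\to-\infty$, the polynomial $\chi$ has a root less than $-1$.
By Theorem \ref{th: unstable}, the equilibrium is unstable.
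\hfill$\Box$

\end{document}
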